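\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amssymb}
\usepackage[shortlabels]{enumitem}
\setenumerate[0]{label={\rm(\roman*)},leftmargin=*}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\ord}{ord}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\FF}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
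\newcommand{\cG}{\mathcal G}

\begin{document}

\title[Non-uniform lattices and rigidity for RAAGs]{Non-uniform lattices and integrable rigidity\\ for right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finite graph, and let $\cU$ be the lattice envelope of the right-angled Artin group $G(\Gamma)$ studied by Caprace--De Medts. We prove that $\cU$ contains a non-uniform lattice of type $F_n$ if and only if the flag complex of $\Gamma$ is $(n-1)$-connected and remains so after the removal of any simplex. When $G(\Gamma)$ is non-cyclic and $\Out(G(\Gamma))$ is finite, the same condition marks the exact limit of integrable measure equivalence rigidity. If it fails, every group of type $F_n$ that is $L^1$-measure equivalent to $G(\Gamma)$ is quasi-isometric to $G(\Gamma)$. If it holds, then for each $p<\infty$ some group of type $F_n$ is $L^p$-measure equivalent to $G(\Gamma)$ without being quasi-isometric to it. For these graphs the condition always holds when $n=1$, which settles a problem left open by Horbez--Huang.
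\end{abstract}

\maketitle

\section{Introduction}

A locally compact group in which a countable group $\Lambda$ embeds as a lattice is called a \textbf{lattice envelope} of $\Lambda$. The problem of describing these envelopes goes back to Furstenberg \cite{Fur67} and was developed by Bader--Furman--Sauer \cite{BFS20}. Once the envelopes are known, one wants to know their other lattices and, more generally, the groups that are measure equivalent to $\Lambda$. This paper deals with that second step for right-angled Artin groups.

Let $\Gamma$ be a finite simplicial graph with vertex set $S$. The \textbf{right-angled Artin group} $G(\Gamma)$ is generated by $S$, subject to the relations that adjacent vertices commute. Making the generators involutions gives the right-angled Coxeter group $W(\Gamma)$. Caprace--De Medts \cite{CDM} studied the group $\cU$, denoted there by $\cU(\mathbf Y)$, of all automorphisms of the standard Cayley graph of $G(\Gamma)$ that preserve the labelling of the unoriented edges by $S$. It contains $G(\Gamma)$ as a cocompact lattice. They showed that if $|S|\geq 2$ and $\Gamma$ is not a join, then $\cU$ has an open simple normal subgroup with quotient $W(\Gamma)$. They also showed that, for a generic graph, every lattice envelope of $G(\Gamma)$ maps properly to $\cU\rtimes\Aut(\Gamma)$.

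The uniform lattices of $\cU$ are quasi-isometric to $G(\Gamma)$, and their commensurability is studied in \cite{Hua18,She}. Much less is known about the non-uniform ones. Horbez--Huang \cite[\S4.2]{HH22} constructed infinitely generated examples by extending tree lattices. On locally finite right-angled buildings, Thomas--Wortman \cite{TW11} proved that non-uniform lattices with a strict fundamental domain are never finitely generated. Gandini \cite{Gan12} proved that a non-uniform lattice on a contractible $d$-complex is not of type $FP_d$. Which complexes carry finitely generated non-uniform lattices is asked in \cite[Question~33]{FHT}.

We answer this question for $\cU$, together with its analogue in every degree. Recall that a group is of \textbf{type $F_n$} if it has a classifying space with finite $n$-skeleton. Type $F_1$ means finitely generated, and type $F_2$ means finitely presented. Let $L$ be the flag complex of $\Gamma$. A \textbf{clique} is a possibly empty set of pairwise adjacent vertices. For a clique $\sigma$, let $L-\sigma$ be the full subcomplex of $L$ spanned by $S\setminus\sigma$. For $n\geq1$ we consider the condition:
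\begin{itemize}
\item[$(\mathrm P_n)$] The complex $L-\sigma$ is $(n-1)$-connected for every clique $\sigma$.
\end{itemize}
Connected spaces are understood to be non-empty. Thus $(\mathrm P_1)$ says that $\Gamma$ is connected, is not complete, and has no separating clique. By Davis--Meier \cite{DM02}, condition $(\mathrm P_n)$ says that $W(\Gamma)$ is $(n-1)$-connected at infinity.

\begin{thmintro}\label{thmintro:lattices}
Let $\Gamma$ be a finite graph and $n\geq 1$. The group $\cU$ contains a non-uniform lattice of type $F_n$ if and only if $\Gamma$ satisfies $(\mathrm P_n)$.
\end{thmintro}

The statement resembles the theorem of Bestvina--Brady \cite{BB97}. It also extends the pattern found by Stuhler \cite{Stu80} for arithmetic lattices in products of trees (see \cite{BKW13} for higher rank): the graph defining a product of $d$ non-abelian free groups satisfies $(\mathrm P_{d-1})$ but not $(\mathrm P_d)$.

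We turn to measure equivalence. A \textbf{coupling} between countable groups $G$ and $H$ is a non-null standard measure space $\Sigma$ with commuting free measure-preserving actions of $G$ and $H$, each having a fundamental domain of finite measure. A fundamental domain $\Xi$ for $G$ defines a cocycle $\alpha\colon H\times\Xi\to G$ by the rule $\alpha(h,x)hx\in\Xi$. Suppose that $G$ is finitely generated. The coupling is \textbf{$L^p$ from $H$ to $G$} if $\Xi$ can be chosen so that the word length $x\mapsto|\alpha(h,x)|$ is in $L^p(\Xi)$ for each $h$. Two finitely generated groups are \textbf{$L^p$-measure equivalent} if some coupling is $L^p$ in both directions \cite{BFS13}.

Horbez--Huang \cite[Theorem~1]{HH23} proved the following when $\Out(G(\Gamma))$ is finite. If $H$ has a coupling that is $L^1$ from $H$ to $G(\Gamma)$, \emph{and if the finite subgroups of $H$ have bounded order}, then $H$ is quasi-isometric to $G(\Gamma)$. They left open whether a finitely generated counterexample exists when the bound on finite subgroups is dropped \cite[\S1.2]{HH23}. We determine exactly which of the properties $F_n$ can replace that bound.

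\begin{thmintro}\label{thmintro:ME}
Let $\Gamma$ be a finite graph with at least two vertices such that $\Out(G(\Gamma))$ is finite, and let $n\geq1$.
\begin{enumerate}
\item If $(\mathrm P_n)$ fails, then every group $H$ of type $F_n$ admitting a coupling that is $L^1$ from $H$ to $G(\Gamma)$ is quasi-isometric to $G(\Gamma)$.
\item If $(\mathrm P_n)$ holds, then for every $1\le p<\infty$ there is a group of type $F_n$ that is $L^p$-measure equivalent to $G(\Gamma)$ but not quasi-isometric to $G(\Gamma)$.
\end{enumerate}
\end{thmintro}

The cases $n=1$ and $n=2$ give the following. Here $\Gamma$ is \textbf{star-rigid} if no non-trivial automorphism fixes the closed star of a vertex pointwise.

\begin{corintro}\label{corintro:low}
Let $\Gamma$ be as in Theorem~\ref{thmintro:ME}.
\begin{enumerate}
\item The group $\cU$ contains a finitely generated non-uniform lattice. For every $1\le p<\infty$, some finitely generated group is $L^p$-measure equivalent to $G(\Gamma)$ but not quasi-isometric to it.
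\item Suppose that $L$ is not simply connected, which is the case if $\Gamma$ has no triangle. Then every finitely presented group $H$ with a coupling that is $L^1$ from $H$ to $G(\Gamma)$ is quasi-isometric to $G(\Gamma)$. If moreover $\Gamma$ is star-rigid and has no induced $4$-cycle, then $H$ is commensurable with $G(\Gamma)$ up to a finite kernel.
\end{enumerate}
\end{corintro}

All of (ii) applies to cycles of length at least $5$. For the $1$-skeleton of the icosahedron, $(\mathrm P_2)$ holds and $(\mathrm P_3)$ fails, so rigidity fails for finitely presented groups and holds for groups of type $F_3$.

The rigid half of Theorem~\ref{thmintro:ME} rests on a structure theorem, which needs no assumption on torsion (see Theorem~\ref{thm:tame}).

\begin{thmintro}\label{thmintro:structure}
Let $\Gamma$ be as in Theorem~\ref{thmintro:ME}, and let $H$ be a finitely generated group with a coupling that is $L^1$ from $H$ to $G(\Gamma)$. Then $H$ acts with finite vertex stabilizers and finite covolume on a locally finite graph that is bi-Lipschitz equivalent to the Cayley graph of $G(\Gamma)$.
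\end{thmintro}

It also follows that no other envelope does better than $\cU$.

\begin{corintro}\label{corintro:envelopes}
Let $\Gamma$ be as in Theorem~\ref{thmintro:ME}. Some second countable lattice envelope of $G(\Gamma)$ contains a non-uniform lattice of type $F_n$ if and only if $(\mathrm P_n)$ holds.
\end{corintro}

Our lattices are extensions of arithmetic groups over function fields. Lifting a lattice from a tree to a larger complex is a known device \cite{Tho06,HH22}, but lattices that surject onto non-uniform tree lattices are infinitely generated. We lift from a product of $|S|$ trees, through a labelled chamber system in which non-adjacent vertices of $\Gamma$ play a game of matching pennies. The game ensures that, at each chamber deep in the cusp, the height can be lowered in all directions except those of a clique. Morse theory in the style of \cite{BB97} then applies. Jankiewicz--Norin--Wise \cite{JNW21} used a different game to produce Morse functions for Coxeter groups. For the converse we link a sphere around a flat lying deep in the cusp, in the spirit of Bux--Wortman \cite{BW07}. Theorem~\ref{thmintro:structure} starts from the action on the building obtained in \cite{HH23}. It adapts Bowen's growth argument \cite[Appendix~B]{Aus16} and the blow-ups of Huang--Kleiner \cite{HK18}.

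\section{Universal groups and arithmetic lattices}

For $s\in S$, we denote by $s^\perp$ the set of neighbours of $s$, and we put $N(s)=S\setminus(\{s\}\cup s^\perp)$.

\subsection{The building of a graph product}\label{ss:building}

Let $A$ be a countable abelian group, written additively, and let $G_\Gamma(A)$ be the graph product over $\Gamma$ of copies $A_s$ of $A$. We write $a_s\in A_s$ for the copy of $a\in A$, and $\rho_s\colon G_\Gamma(A)\to A$ for the retraction onto $A_s$. The elements of $G_\Gamma(A)$ are the \textbf{chambers} of a right-angled building $\cB$, see \cite{Dav98}. Its \textbf{$s$-panels} are the cosets $cA_s$. Its \textbf{spherical residues} are the cosets $c\prod_{s\in\sigma}A_s$, where $\sigma$ is a clique.

For $A=\ZZ$ we have $G_\Gamma(A)=G(\Gamma)$. This is the vertex set of the universal cover $X(\Gamma)$ of the Salvetti complex, a CAT(0) cube complex. Panels and spherical residues are then the vertex sets of the \textbf{standard lines} and \textbf{standard flats}.

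The \textbf{Davis realization} $|\cB|$ is the order complex of the poset of spherical residues. It is contractible \cite{Dav98}. It is a union of copies $cK$, one for each chamber $c$, of the order complex $K$ of the poset of cliques. Note that $K$ is a cone. Let $K_s\subset K$ be spanned by the cliques containing $s$. For $x\in K$, the set $\tau=\{s\mid x\in K_s\}$ is a clique, and the point $cx$ lies in $c'K$ if and only if $c'$ lies in the $\tau$-residue of $c$. For $D\subseteq S$, the map $\tau\mapsto\tau\cap D$ shows that $K^D=\bigcup_{s\in D}K_s$ is homotopy equivalent to the full subcomplex of $L$ spanned by $D$.

\subsection{Universal groups and their lattices}

Let $F\leq\Sym(A)$ contain the translations, and let $F_0$ be the stabilizer of $0$. The \textbf{universal group} $\cU(F)$ consists of the permutations $u$ of the chambers such that, for each chamber $c$ and each $s\in S$, there is $\varphi\in F_0$ with
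\[
u(c\,a_s)=u(c)\,\varphi(a)_s\qquad\text{for all }a\in A.
\]
This is the group of \cite[\S3.2]{CDM}, with all local actions equal to $F$. We need two cases:
\begin{itemize}
\item[(D)] $A=\ZZ$ and $F=D_\infty$. Then $\cU(F)=\cU$.
\item[(S)] $A=\ZZ/m\times\ZZ$ and $F=\Sym(\ZZ/m)\times\ZZ$, with $\ZZ$ acting by translations.
\end{itemize}
The group $F_0$ preserves a finite generating set of $A$. In case (D) it is $\{\pm1\}$, and in case (S) it consists of $(0,\pm1)$ and the non-zero elements of $\ZZ/m$. Hence $\cU(F)$ is a closed group of automorphisms of the corresponding Cayley graph of $G_\Gamma(A)$, and it contains $G_\Gamma(A)$ as a cocompact lattice.

A subgroup $\Lambda\leq\cU(F)$ is a lattice if and only if its chamber stabilizers are finite and it has \textbf{finite covolume}, meaning that
\begin{equation}\label{eq:covol}
\sum_{\Lambda c}\frac1{|\Lambda_c|}<\infty,
\end{equation}
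where the sum runs over the orbits of chambers. It is uniform if and only if there are finitely many orbits. Note that \eqref{eq:covol} allows only finitely many orbits on which $|\Lambda_c|$ is below a given bound.

\subsection{Arithmetic lattices in products of trees}

A \textbf{height function} on a $(q+1)$-regular tree is an integer-valued function $\beta$ on the vertices such that each vertex $v$ has one neighbour of height $\beta(v)+1$ and $q$ neighbours of height $\beta(v)-1$. The following is classical reduction theory, see \cite[Chapter~II, \S2]{Ser80} and \cite{Stu80}. We recall the argument.

\begin{prop}\label{prop:arith}
Let $q$ be a prime power with $q=2$ or $q\geq|S|$. There are $(q+1)$-regular trees $(T_s)_{s\in S}$, a group $\Lambda_0$ acting on each of them, and a family of functions $\nu_\ell$ on $V=\prod_sV(T_s)$, permuted by $\Lambda_0$, with the following properties.
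\begin{enumerate}
\item $\nu_\ell(v)=\sum_s\beta_{s,\ell}(v_s)$, where $\beta_{s,\ell}$ is a height function on $T_s$.
\item $\nu_\ell+\nu_{\ell'}\leq0$ whenever $\ell\neq\ell'$. In particular $\nu=\max_\ell\nu_\ell$ is well defined, $\Lambda_0$-invariant and unbounded above.
\item The stabilizers in $\Lambda_0$ of points of $V$ are finite, and each set $\{\nu\leq k\}$ consists of finitely many orbits. The sum of $1/|(\Lambda_0)_v|$ over the orbits with $\nu(v)=k$ is $O(q^{-k})$ as $k\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a smooth projective geometrically connected curve over $\FF_q$ with distinct rational points $(x_s)_{s\in S}$. If $q\geq|S|$, take the projective line. If $q=2$, adjoin to $\FF_2(t)$ roots of $y^2+y=t^{2i-1}$ for $1\le i\le|S|$; the place $t=0$ splits completely in this extension of degree $2^{|S|}$. Let $\mathsf g$ be the genus, $\mathbf K$ the function field, and $\mathcal O$ the ring of functions that are regular away from the $x_s$. Let $T_s$ be the Bruhat--Tits tree of $\mathrm{PGL}_2$ over the completion of $\mathbf K$ at $x_s$. The group $\Lambda_0=\mathrm{GL}_2(\mathcal O)/\mathcal O^\times$ is discrete in the product of these groups $\mathrm{PGL}_2$, so it acts on $V$ with finite stabilizers.

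A point $v\in V$ is represented by local lattices $(M_s)$. Together with $\mathcal O^2$ they define a rank two vector bundle $E$ with generic fibre $\mathbf K^2$. A line $\ell\subset\mathbf K^2$ defines a line subbundle $E_\ell$, and we put
\[
\nu_\ell(v)=2\deg E_\ell-\deg E.
\]
This does not depend on the representatives $M_s$.

Let $u$ span $\ell$. Up to a constant independent of $v$, we have $\nu_\ell(v)=\sum_s(2\ord_{M_s}(u)+\operatorname{val}\det M_s)$, where $\ord_{M_s}(u)$ is the largest power of the uniformizer dividing $u$ in $M_s$. Passing to one of the $q+1$ maximal sublattices of $M_s$ raises $\operatorname{val}\det$ by one. It leaves $\ord(u)$ unchanged for exactly one of them, and lowers it by one for the others. This proves (i). If $\ell\ne\ell'$, then $E_\ell\oplus E_{\ell'}\to E$ is injective, which proves (ii).

For (iii), rescale one $M_s$ so that $\deg E\in\{0,1\}$. Isomorphic bundles give points in the same orbit, and $\nu$ is bounded below by Riemann--Roch. If $\nu(v)=k$, then $E$ is an extension of a line bundle $E''$ by a line bundle $E'$ with $\deg E'-\deg E''=k$. The number of possible pairs $(E',E'')$ is bounded independently of $k$, and each pair has finitely many extensions. For $k>2\mathsf g-2$ the extension splits. In that case the unipotent group $\operatorname{Hom}(E'',E')$, of order $q^{k+1-\mathsf g}$, embeds in $(\Lambda_0)_v$.
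\end{proof}

\section{Non-uniform lattices with prescribed local action}\label{sec:construction}

\subsection{Descent schemes}

Let $I=\FF_2^S$; its elements are called \textbf{labels}. Let $T$ be the $(q+1)$-regular tree.

\begin{definition}
A \textbf{descent scheme} for $(A,F)$ on $T$ consists of:
\begin{itemize}
\item an $\Aut(T)$-set $\Omega$ of \textbf{states}, with an equivariant finite-to-one map $\pos\colon\Omega\to V(T)$ and invariant maps $\lab\colon\Omega\to I$ and $\varepsilon\colon\Omega\to\{0,1\}$;
\item for each $w\in I$, an action $(\omega,a)\mapsto\omega+_wa$ of $A$ on $\Omega$, whose orbits are called \textbf{$w$-classes}.
\end{itemize}
We require the following for each $w\in I$.
\begin{itemize}
\item[(D1)] The positions of two states in a $w$-class are at distance at most $2$.
\item[(D2)] For every height function $\beta$, a state that minimizes $h_\beta=2\beta\circ\pos+\varepsilon$ on its $w$-class has label $w$.
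\item[(D3)] For all $\gamma\in\Aut(T)$ and $\omega\in\Omega$, there is a unique $\varphi\in F_0$ such that $\gamma(\omega+_wa)=\gamma(\omega)+_w\varphi(a)$ for all $a\in A$.
\end{itemize}
\end{definition}

\begin{lem}\label{lem:schemes}
A descent scheme exists in case {\rm(S)} for every $q$, with $m=(q+1)|I|$. It exists in case {\rm(D)} for $q=2$.
\end{lem}

\begin{proof}
\emph{Case {\rm(S)}.} The states are the symbols $(u,v;b)$, where $(u,v)$ is an oriented edge and $b\in I$. Such a state has position $u$, label $b$ and $\varepsilon=0$. For each vertex $v$ there is one $w$-class, namely
\[
\{(v,y;b)\mid y\sim v,\ b\neq w\}\ \cup\ \{(y,v;w)\mid y\sim v\}.
\]
These sets have $m$ elements, they partition $\Omega$, and they are permuted by $\Aut(T)$. Let $\ZZ/m$ act regularly on each of them in any way, and let $\ZZ$ act trivially. Then (D1) and (D3) are clear. The minimum of $h_\beta$ is attained exactly at the states $(y,v;w)$ with $\beta(y)=\beta(v)-1$, which gives (D2).

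\emph{Case {\rm(D)}.} There are two kinds of states. The first are the symbols $(u,v;b)$ as above, now with position $v$, label $b$ and $\varepsilon=0$. The second are the symbols $(u,v,y;j,b)$, where $(u,v,y)$ is a path without backtracking, $j\in I\setminus\{0\}$ and $b\in I$. These have position $y$, label $b$ and $\varepsilon=1$. For each oriented edge $(u,v)$ we define the $w$-classes
\begin{align*}
C_j(u,v)&=\{(u,v;w+j)\}\cup\{(u,v,y;j,w)\mid y\sim v,\ y\neq u\}\qquad(j\neq0),\\
C_0(u,v)&=\{(u,v;w)\}\cup\{(y,u,v;j,b)\mid y\sim u,\ y\neq v,\ j\neq0,\ b\neq w\}.
\end{align*}
They partition $\Omega$ and satisfy (D1).

Consider $C_j(u,v)$ with $j\neq0$. The vertex $v$ has two lower neighbours, so one of them differs from $u$. The corresponding state has $h_\beta=2\beta(v)-1$, whereas the first state has $h_\beta=2\beta(v)$. Thus every minimizer has label $w$. In $C_0(u,v)$ the first state has $h_\beta=2\beta(v)$ and all the others have $h_\beta=2\beta(v)+1$. This proves (D2).

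Each class has the form $\{*\}\cup(\{y,y'\}\times J)$, where $*$ is its first state. The non-empty set $J$ is either a singleton or $(I\setminus\{0\})\times(I\setminus\{w\})$. Fix an enumeration $J=\{1,\dots,r\}$, independent of the edge, and arrange the class in the cycle
\[
*,\ (y,1),\dots,(y,r),\ (y',r),\dots,(y',1),\ *.
\]
Exchanging $y$ and $y'$ is a reflection of this cycle, so $\Aut(T)$ preserves the family of unoriented cycles. Orient each cycle arbitrarily and let $1\in\ZZ$ act as the successor map. The cycles have length at least $3$, so (D3) holds.
\end{proof}

\subsection{The chamber system}

Fix one of the schemes of Lemma~\ref{lem:schemes} and the data of Proposition~\ref{prop:arith}, with the same $q$. Let $\Omega_s$ be a copy of the scheme on $T_s$, and put
\[
\cZ=\prod_{s\in S}\Omega_s.
\]
The group $\Lambda_0$ acts on $\cZ$, and $\pos\colon\cZ\to V$ is equivariant and surjective, with fibres of constant finite size.

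Fix a linear order on $S$. For $z\in\cZ$ and $s\in S$, define $w_s(z)\in I=\FF_2^S$ by
\[
w_s(z)(t)=\begin{cases}\lab(z_t)(s)&\text{if }t\in N(s)\text{ and }t>s,\\ \lab(z_t)(s)+1&\text{if }t\in N(s)\text{ and }t<s,\\ 0&\text{if }t\notin N(s).\end{cases}
\]
We say that $s$ \textbf{wins} at $z$ if $\lab(z_s)=w_s(z)$.

\begin{lem}\label{lem:winners}
The vertices that win at $z$ form a clique.
\end{lem}

\begin{proof}
Suppose that $s<t$ are non-adjacent and that both win. Then $\lab(z_s)(t)=\lab(z_t)(s)$ and $\lab(z_t)(s)=\lab(z_s)(t)+1$, which is absurd.
\end{proof}

For $a\in A$, let $z\cdot a_s$ be obtained from $z$ by replacing $z_s$ with $z_s+_{w_s(z)}a$. The label $w_s(z)$ depends only on the coordinates in $N(s)$. Hence this is an action of $A_s$, and the actions of adjacent vertices commute. We obtain a right action of $G_\Gamma(A)$ on $\cZ$.

Define the $\Lambda_0$-invariant function
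\[
f(z)=2\nu(\pos z)+\sum_{s\in S}\varepsilon(z_s),
\]
and put $k_0=6|S|$.

\begin{lem}\label{lem:height}
Let $z\in\cZ$ with $f(z)>k_0$.
\begin{enumerate}
\item For every clique $\sigma$ and all $g_s\in A_s$ $(s\in\sigma)$, we have
\[
f\Big(z\cdot\prod_{s\in\sigma}g_s\Big)-f(z)=\sum_{s\in\sigma}\big(f(z\cdot g_s)-f(z)\big).
\]
\item If $z$ minimizes $f$ on $z\cdot A_s$, then $s$ wins at $z$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $f_\ell(z)=\sum_sh_{\beta_{s,\ell}}(z_s)$. Then $f=\max_\ell f_\ell$, and $f_\ell+f_{\ell'}\leq2|S|$ for $\ell\neq\ell'$. Choose $\ell$ with $f(z)=f_\ell(z)$. By (D1), a function $h_\beta$ varies by at most $5$ on a class. So $f_\ell>|S|$ on $z\cdot\prod_{s\in\sigma}A_s$, and therefore $f=f_\ell$ on that set. Now (i) follows from the form of $f_\ell$, and (ii) follows from (D2).
\end{proof}

Assume from now on that $\Gamma$ is not complete. By Lemmas~\ref{lem:winners} and~\ref{lem:height}, every $z$ with $f(z)>k_0$ can be moved by some $A_s$ to a point where $f$ is smaller. So every $G_\Gamma(A)$-orbit meets $\{f\leq k_0\}$, a set consisting of finitely many $\Lambda_0$-orbits. By (D3), the group $\Lambda_0$ permutes the $G_\Gamma(A)$-orbits. Since $f$ is unbounded, it is therefore unbounded on the $G_\Gamma(A)$-orbit of some point $z_0$. We define
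\[
\pi\colon G_\Gamma(A)\to\cZ,\qquad\pi(c)=z_0\cdot c,
\]
and we write $f(c)$ for $f(\pi(c))$.

\subsection{Lifting the arithmetic group}

A \textbf{lift} of $\gamma\in\Lambda_0$ is an element $\tilde\gamma\in\cU(F)$ with $\pi\circ\tilde\gamma=\gamma\circ\pi$.

\begin{lem}\label{lem:lift}
If $\gamma\pi(c)=\pi(c')$, then $\gamma$ has a unique lift mapping $c$ to $c'$.
\end{lem}

\begin{proof}
Labels are invariant, so $w_s(\gamma z)=w_s(z)$. By (D3), there is a unique $\varphi_{z,s}\in F_0$ such that $\gamma(z\cdot a_s)=\gamma(z)\cdot\varphi_{z,s}(a)_s$ for all $a$. It depends only on $z_s$ and $w_s(z)$. Together with uniqueness, this gives
\[
\varphi_{z\cdot a_s,s}(b)=\varphi_{z,s}(a+b)-\varphi_{z,s}(a),\qquad\varphi_{z\cdot a_t,s}=\varphi_{z,s}\quad(t\in s^\perp).
\]
These identities show that $(z,g)\cdot a_s=(z\cdot a_s,\ g\,\varphi_{z,s}(a)_s)$ defines a right action of $G_\Gamma(A)$ on $\cZ\times G_\Gamma(A)$. Let $\tilde\gamma(cg)$ be the second coordinate of $(\pi(c),c')\cdot g$. Then $\tilde\gamma(c)=c'$, and
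\begin{equation}\label{eq:lift}
\tilde\gamma(e\,a_s)=\tilde\gamma(e)\,\varphi_{\pi(e),s}(a)_s
\end{equation}
for every chamber $e$. Induction on the distance from $c$ gives $\pi\tilde\gamma=\gamma\pi$.

Conversely, consider any map that covers $\gamma$ and satisfies the local condition defining $\cU(F)$. By the uniqueness in (D3) it satisfies \eqref{eq:lift}, so it is determined by its value at $c$. In particular, the map constructed from $\gamma^{-1}$ and sending $c'$ to $c$ is inverse to $\tilde\gamma$. Hence $\tilde\gamma\in\cU(F)$.
\end{proof}

Let $\Lambda\leq\cU(F)$ be the group of all lifts of elements of $\Lambda_0$.

\begin{prop}\label{prop:lattice}
The group $\Lambda$ is a non-uniform lattice in $\cU(F)$. It preserves $f$ and has finitely many orbits on each set $\{f\leq k\}$. The sum of $1/|\Lambda_c|$ over the orbits with $f(c)=k$ is $O(q^{-k/2})$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:lift}, the map $\pi$ induces an injection from the set of $\Lambda$-orbits of chambers to $\Lambda_0\backslash\cZ$. Moreover $\Lambda_c\cong(\Lambda_0)_{\pi(c)}/N$, where $N$ is the finite group fixing the image of $\pi$ pointwise. The map $\pos$ has fibres of constant finite size, and $f-2\nu\circ\pos$ is bounded. So the assertions on orbits, and \eqref{eq:covol}, follow from Proposition~\ref{prop:arith}(iii). There are infinitely many orbits because $f$ is unbounded on the chambers.
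\end{proof}

\subsection{Finiteness properties}

\begin{thm}\label{thm:Fn}
If $\Gamma$ satisfies $(\mathrm P_n)$, then $\Lambda$ is of type $F_n$.
\end{thm}

\begin{proof}
Let $\Delta\subset|\cB|$ be the union of the $cK$ with $f(c)\leq k_0$. The group $\Lambda$ acts cocompactly on $\Delta$. The stabilizer of a simplex fixes it pointwise, and is the stabilizer of a spherical residue, say of type $\sigma$. It maps with finite kernel to $F^\sigma$, which is finitely generated and virtually abelian. So it is of type $F_\infty$. By Brown's criterion \cite{Bro87} (see \cite[Theorem~7.3.1]{Geo08}), it suffices to prove that $\Delta$ is $(n-1)$-connected.

We first break ties. Choose a bijection $\iota\colon A\to\mathbf N$ and put
\[
\hat f(c)=\Big(f(c),\ \sum_{s\in S}\iota(\rho_s(c))\Big)\in\ZZ^2,
\]
where $\ZZ^2$ is ordered lexicographically. The values of $\hat f$ form a well-ordered set.

Let $c$ be a chamber with $f(c)>k_0$. Let $\sigma(c)$ be the set of those $s$ for which $c$ minimizes $\hat f$ on its $s$-panel. By Lemmas~\ref{lem:height}(ii) and~\ref{lem:winners}, the set $\sigma(c)$ is a clique. Consider the $\tau$-residue of $c$, for a clique $\tau$. By Lemma~\ref{lem:height}(i), the restriction of $\hat f$ to this residue is a sum of functions of the individual coordinates $s\in\tau$. Each of these functions is injective and attains a minimum. So $\hat f$ has a unique minimizer on the residue, and this minimizer is $c$ if and only if $\tau\subseteq\sigma(c)$.

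It follows from \S\ref{ss:building} that $cK$ meets the union of the $c'K$ with $\hat f(c')<\hat f(c)$ exactly in $cK^{S\setminus\sigma(c)}$. Furthermore, if $c'\neq c$ and $\hat f(c')=\hat f(c)$, then neither chamber is the minimizer of a residue containing both, so $cK\cap c'K$ lies in that union. Thus $|\cB|$ is obtained from $\Delta$ by a well-ordered sequence of steps, each of which glues copies of the cone $K$ along subcomplexes homotopy equivalent to some $L-\sigma$. These subcomplexes are $(n-1)$-connected, so the pair $(|\cB|,\Delta)$ is $n$-connected. Since $|\cB|$ is contractible, $\Delta$ is $(n-1)$-connected.
\end{proof}

\begin{remark}
With the homological form of Brown's criterion, the same proof shows that $\Lambda$ is of type $FP_n$ whenever all the complexes $L-\sigma$ are $(n-1)$-acyclic. For instance, let $L$ be a flag triangulation of the Poincar\'e homology sphere. Then $\cU$ contains a non-uniform lattice of type $FP_3$, but by Theorem~\ref{thmintro:lattices} it contains no finitely presented one.
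\end{remark}

\section{The obstruction}

\subsection{Tame actions}

\begin{definition}
An action of a group $H$ on the set $G(\Gamma)$ is \textbf{tame} if the following conditions hold.
\begin{itemize}
\item[(T1)] $H$ preserves a graph structure $\cY$ on $G(\Gamma)$ whose path metric is bi-Lipschitz equivalent to the word metric.
\item[(T2)] The stabilizers $H_c$ are finite, and $\sum_{Hc}1/|H_c|<\infty$.
\item[(T3)] There is $M$ such that $|H_c|\leq M|H_{c'}|$ whenever $c$ and $c'$ lie on a common standard line.
\end{itemize}
\end{definition}

The graph $\cY$ is then connected and locally finite. Every lattice $H$ in $\cU$ acts tamely. Indeed, a subgroup of index at most $2$ in $H_c$ fixes a given standard line through $c$ pointwise, so we may take $M=2$.

\begin{thm}\label{thm:obstruction}
If a group of type $F_n$ has a tame action on $G(\Gamma)$ with infinitely many orbits, then $\Gamma$ satisfies $(\mathrm P_n)$.
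\end{thm}

The proof uses two lemmas. We write $X=X(\Gamma)$, and $N_R(\cdot)$ for the $R$-neighbourhood in the CAT(0) metric.

\begin{lem}\label{lem:push}
Let $H$ be of type $F_n$ with a tame action, and let $O$ be an orbit. There is $D_0$ with the following property. For every $R$ there is $D$ such that each map $\eta\colon S^k\to N_R(O)$ with $0\leq k<n$ is null-homotopic in $N_D(\eta(S^k))\cup N_{D_0}(O)$.
\end{lem}

\begin{proof}
Let $E$ be an $(n-1)$-connected simplicial complex on which $H$ acts freely and cocompactly. Map its vertices equivariantly to $O$, and extend to a map $\phi\colon E\to X$ by coning along geodesics, one skeleton at a time. By (T1), the images of the simplices have bounded diameter. So $\phi(E)\subset N_{D_0}(O)$ for some $D_0$.

Let $X'$ be the $(n-1)$-skeleton of the union of the cubes that meet $N_R(O)$. In what follows, bounds may depend on $R$. For each vertex $v$ of $X'$, choose a vertex $\psi(v)$ of $E$ such that $\phi\psi(v)$ is at bounded distance from $v$. Since $H$ acts properly on $\cY$, the vertices of a cube are sent to a set of bounded diameter in $E$. Since $E$ is cocompact and $(n-1)$-connected, any sphere of dimension less than $n$ lying in a ball of $E$ is null-homotopic in a larger ball, whose radius depends only on the radius of the first. So $\psi$ extends cell by cell to a map $X'\to E$ under which the cells have images of bounded diameter. Then $\phi\psi$ moves points a bounded distance.

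By cellular approximation within the smallest subcomplex containing $\eta(S^k)$, we may assume that $\eta$ takes its values in $X'$. The geodesic homotopy from $\eta$ to $\phi\psi\eta$ stays in a bounded neighbourhood of $\eta(S^k)$. Finally, $\psi\eta$ is null-homotopic in $E$, so $\phi\psi\eta$ is null-homotopic in $N_{D_0}(O)$.
\end{proof}

\begin{lem}\label{lem:link}
Let $\Phi\subset X$ be the standard flat of type $\sigma$ through a vertex $c$. There are continuous maps $\lambda\colon X\setminus\Phi\to L-\sigma$ and $j_r\colon L-\sigma\to X\setminus\Phi$, for $r\geq1$, such that $\lambda j_r$ is homotopic to the identity. The image of $j_r$ lies in the union of the standard flats through $c$, at distance at least $r/|S|$ from $\Phi$.
\end{lem}

\begin{proof}
Let $\mathcal H$ be the set of hyperplanes dual to edges with exactly one endpoint in $\Phi$. They are disjoint from $\Phi$, and their labels lie in $S\setminus\sigma$. For $\mathfrak h\in\mathcal H$, let $u_{\mathfrak h}\colon X\to[0,1]$ be the transverse coordinate on the carrier of $\mathfrak h$, extended by $0$ on the side containing $\Phi$ and by $1$ on the other side. Only finitely many of these functions are non-zero on any cube.

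Let $x\notin\Phi$. The smallest cube containing $x$ has a vertex outside $\Phi$. The first edge of a shortest path from $\Phi$ to that vertex is dual to some $\mathfrak h\in\mathcal H$, and then $u_{\mathfrak h}(x)>0$.

Suppose that $u_{\mathfrak h}(x)>0$ and $u_{\mathfrak h'}(x)>0$ with $\mathfrak h\neq\mathfrak h'$. Then the same cube has a vertex separated from $\Phi$ by both hyperplanes. By the definition of $\mathcal H$, there are also vertices separated from $\Phi$ by either one alone. So $\mathfrak h$ and $\mathfrak h'$ cross, and their labels are adjacent. Hence
\[
\lambda(x)=\frac{\sum_{\mathfrak h}u_{\mathfrak h}(x)\operatorname{label}(\mathfrak h)}{\sum_{\mathfrak h}u_{\mathfrak h}(x)}
\]
defines a continuous map to $L-\sigma$.

Let $\tau$ be a simplex of $L-\sigma$. We let $j_r$ send the point $\sum_{s\in\tau}t_ss$ to the point with coordinates $(rt_s)_{s\in\tau}$ in the standard flat of type $\tau$ based at $c$. Some $t_s$ is at least $1/|S|$, and the projection to the $s$-line through $c$ sends $\Phi$ to $c$. This gives the distance estimate. The barycentric coordinates of $\lambda j_r(\sum t_ss)$ are proportional to $\min(1,rt_s)$. So $\lambda j_r$ preserves every simplex, and is therefore homotopic to the identity.
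\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
By (T2), the orders $|H_c|$ are unbounded. By (T3), they vary by a factor of at most $M^{|S|}$ on each standard flat. In particular $\Gamma$ is not complete, so every $L-\sigma$ is non-empty.

Let $O$ and $D_0$ be as in Lemma~\ref{lem:push}, and let $\sigma$ be a clique. By (T1), the vertices in any given neighbourhood $N_R(O)$ lie in finitely many orbits, so their stabilizers have bounded order. Hence we can choose $c$, with $|H_c|$ large, such that the flat $\Phi$ of type $\sigma$ through $c$ is disjoint from $N_{D_0}(O)$. The vertices of all the standard flats through $c$ have stabilizers of order at most $M^{|S|}|H_c|$. By (T2) they lie in finitely many orbits, so these flats lie in some $N_R(O)$. Let $D$ be the constant given by Lemma~\ref{lem:push} for this $R$, and choose $r>|S|(D+1)$.

Let $\eta\colon S^k\to L-\sigma$ be a map, with $0\leq k<n$. By Lemma~\ref{lem:push}, the map $j_r\eta$ is null-homotopic in $N_D(j_r\eta(S^k))\cup N_{D_0}(O)$. This set is disjoint from $\Phi$. Applying $\lambda$, we find that $\eta$ is null-homotopic.
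\end{proof}

\subsection{Lattices in the universal envelope}

\begin{proof}[Proof of Theorem~\ref{thmintro:lattices}]
If $(\mathrm P_n)$ holds, then $\Gamma$ is not complete. We apply Proposition~\ref{prop:lattice} and Theorem~\ref{thm:Fn} in case (D), with $q=2$. Conversely, a non-uniform lattice in $\cU$ acts tamely with infinitely many orbits, so Theorem~\ref{thm:obstruction} applies.
\end{proof}

\section{Integrable measure equivalence}

\subsection{Integrable lattices}

\begin{thm}\label{thm:Lp}
Suppose that $\Gamma$ satisfies $(\mathrm P_n)$, and let $1\leq p<\infty$. There is a group of type $F_n$, with finite subgroups of unbounded order, that is $L^p$-measure equivalent to $G(\Gamma)$.
\end{thm}

\begin{proof}
Put $C=4|S|+1$ and choose a prime power $q>C^{2p}$. Let $\Lambda\leq\cU(F)$ be the lattice of Section~\ref{sec:construction} in case (S). It is of type $F_n$, and its chamber stabilizers have unbounded order. The group $G'=G_\Gamma(\ZZ/m\times\ZZ)$ is commensurable with $G(\Gamma)$, by \cite[Theorem~1]{JS01} or \cite[Proposition~6.1]{CDM}. Commensurable groups are $L^\infty$-measure equivalent, and $L^p$-measure equivalence is transitive \cite[Appendix~A]{BFS13}. So it suffices to compare $\Lambda$ with $G'$.

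Adjacency now refers to the Cayley graph of $G'$. A \textbf{lower neighbour} of a chamber is a neighbour with a smaller value of $f$. On a panel, $f$ depends only on the coordinate in $\ZZ/m$. Let $f(c)=k>k_0$, and let $D(c)$ be the set of types of the lower neighbours of $c$. By Lemmas~\ref{lem:winners} and~\ref{lem:height}, its complement is a clique. So $D(c)$ spans a non-empty connected subgraph of $\Gamma$. We make two observations.

\begin{enumerate}[(a)]
\item \emph{Any two lower neighbours of $c$ are joined in $\{f<k\}$ by a path of length at most $2|S|$.} Indeed, lower neighbours of the same type are equal or adjacent. Lower neighbours $cg$ and $cg'$ of adjacent types are both adjacent to $cgg'$, and $f(cgg')<k$ by Lemma~\ref{lem:height}(i).

\item \emph{If $c'$ is adjacent to $c$ and $f(c')=k$, then some lower neighbour of $c$ is equal or adjacent to a lower neighbour of $c'$.} To see this, let $s$ be the type of the edge from $c$ to $c'$. The set $\{s\}\cup s^\perp$ is not a clique, since otherwise $\Gamma$ would be complete or separated by the clique $s^\perp$. So $c$ has a lower neighbour $cg$ whose type $t$ lies in $\{s\}\cup s^\perp$. If $t=s$ and $c^{-1}c'\in\ZZ/m$, then $cg$ is also a lower neighbour of $c'$. Otherwise $c'g$ is adjacent to $cg$, and $f(c'g)=f(cg)$.
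\end{enumerate}

Let $E(c)$ be the non-empty set of chambers reached from $c$ by passing to lower neighbours until $f\leq k_0$ for the first time. Thus $E(c)=\{c\}$ if $f(c)\leq k_0$. Let $d_0$ be the path metric of the subgraph spanned by $\{f\leq k_0\}$. Let $\delta(k)$ be the supremum of $d_0(e,e')$ over all $e\in E(c)$ and $e'\in E(c')$, where $c$ and $c'$ are equal or adjacent chambers in $\{f\leq k\}$.

We have $\delta(k_0)\leq1$. Let $k>k_0$, and let $c,c',e,e'$ be as above. If $f(c)=k$, let $c_1$ be a lower neighbour of $c$ with $e\in E(c_1)$; otherwise let $c_1=c$. Define $c_1'$ in the same way. By (a) and (b), the chambers $c_1$ and $c_1'$ are joined in $\{f<k\}$ by a path of length at most $C$. Hence $\delta(k)\leq C\delta(k-1)$, and
\begin{equation}\label{eq:distortion}
\delta(k)\leq C^{k-k_0}.
\end{equation}
In particular the subgraph spanned by $\{f\leq k_0\}$ is connected. The group $\Lambda$ acts on it properly and cocompactly. Let $Y$ be a finite set of orbit representatives for its vertices.

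The coupling is $\cU(F)$, with $\Lambda$ acting on the left and $G'$ on the right. We normalize the Haar measure so that the stabilizer $U$ of the chamber $1$ has measure one. The set $U$ is a compact fundamental domain for $G'$, so the coupling is $L^\infty$ from $\Lambda$ to $G'$.

For the other direction, choose one chamber $c$ in each $\Lambda$-orbit. Choose a Borel fundamental domain $B_c$ for $\Lambda_c$ in $\{u\mid u(1)=c\}$; it has measure $1/|\Lambda_c|$. Choose also $h_c\in\Lambda$ such that $h_cY$ meets $E(c)$. Define an equivariant map $\kappa\colon\cU(F)\to\Lambda$ by $\kappa(hu)=hh_c$ for $h\in\Lambda$ and $u\in B_c$. Then $\kappa^{-1}(1)$ is a fundamental domain for $\Lambda$, and $\kappa(u)Y$ meets $E(u(1))$ for every $u$.

Let $g$ be a generator of $G'$ and let $u\in\kappa^{-1}(1)$. The value of the cocycle has length $|\kappa(ug)|$. The chambers $u(1)$ and $ug(1)$ are adjacent, so their $f$-values differ by a bounded amount. By \eqref{eq:distortion} and the Milnor--\v Svarc lemma, $|\kappa(ug)|=O(C^{k})$, where $k=\max(k_0,f(u(1)))$. By Proposition~\ref{prop:lattice},
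\[
\int_{\kappa^{-1}(1)}|\kappa(ug)|^p\,du=O\Big(\sum_{k\geq k_0}C^{pk}q^{-k/2}\Big)<\infty.
\]
The cocycle identity extends this to all $g\in G'$.
\end{proof}

\subsection{From couplings to tame actions}

From now on, $|S|\geq2$ and the group $G=G(\Gamma)$ has finite outer automorphism group. As recalled in \cite[\S1]{CDM}, the latter condition is equivalent to the following two.
\begin{itemize}
\item[(R1)] For each $s$, the set $N(s)$ spans a connected subgraph.
\item[(R2)] If $s^\perp\subseteq\{t\}\cup t^\perp$, then $s=t$.
\end{itemize}
By (R2), no $N(s)$ is empty. Let $\mathcal A$ be the group of permutations of the set $G$ that permute the standard flats. It contains $G$, acting by left translations. We use the following result, which needs no assumption on torsion or integrability. See \cite[\S1.5, Step~1, and \S6]{HH23}, where $\mathcal A$ appears as the automorphism group of the building.

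\begin{thm}[Horbez--Huang]\label{thm:HH}
Let $\Sigma$ be a coupling between $G$ and a countable group $H$. There are a homomorphism $H\to\mathcal A$ and a measurable map $\theta\colon\Sigma\to\mathcal A$ such that $\theta(gh\xi)=g\,\theta(\xi)\,h^{-1}$ for all $g\in G$, all $h\in H$ and almost all $\xi\in\Sigma$.
\end{thm}

We recall some standard facts about the building $\cB$ of $G$. For a panel $P$ and a chamber $c$, let $\proj_P(c)$ be the unique chamber of $P$ at minimal gallery distance from $c$. The map $\proj_P$ is $1$-Lipschitz for the word metric. A \textbf{wall} $W$ is a class of parallel panels. Projections identify the panels of $W$, isometrically and compatibly, with a single set $P_W$. They induce a map $\proj_W\colon G\to P_W$. Two given chambers have different projections to only finitely many walls. The group $\mathcal A$ preserves the gallery distance, so it permutes the walls and commutes with projections. It need not preserve types.

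\begin{thm}\label{thm:tame}
Let $H$ be a finitely generated group with a coupling that is $L^1$ from $H$ to $G$. Then $H$ has a tame action on $G$.
\end{thm}

\begin{proof}
We let $H$ act on the chambers as in Theorem~\ref{thm:HH}. We normalize the measure so that fundamental domains for $G$ have measure one.

\medskip\noindent\emph{Step 1: finite covolume.}
For a chamber $c$, put $\Sigma_c=\{\xi\mid\theta(\xi)c=1\}$. These sets partition $\Sigma$, each is a fundamental domain for $G$, and $h\Sigma_c=\Sigma_{hc}$. The group $H_c$ acts freely on $\Sigma_c$ with a measurable fundamental domain, so it is finite. A fundamental domain for $H$ has measure $\sum_{Hc}1/|H_c|$. This proves (T2).

\medskip\noindent\emph{Step 2: random metrics.}
Let $\Xi$ be a fundamental domain for $G$ whose cocycle $\alpha$ is integrable. We write $\PP$ for its measure, which is invariant under the action $h\cdot x=\alpha(h,x)hx$ of $H$. For $x\in\Xi$, let $d_x(c,c')$ be the word distance from $\theta(x)c$ to $\theta(x)c'$. Then
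\[
d_{h\cdot x}(hc,hc')=d_x(c,c').
\]
The metric $d_x$ makes each $P_W$ isometric to $\ZZ$, and $\proj_W$ is $1$-Lipschitz for it. Summing probabilities, we obtain for all $e\in P_W$ and $r\geq0$:
\begin{equation}\label{eq:count}
\#\{e'\in P_W\mid\PP(d_x(e,e')\leq r)\geq\tfrac12\}\leq4r+2.
\end{equation}

Put $o(x)=\theta(x)^{-1}(1)$. Then $d_x(o(x),h^{-1}o(h\cdot x))=|\alpha(h,x)|$, and hence
\[
d_x(c,h^{-1}c')\leq d_x(c,o(x))+|\alpha(h,x)|+d_{h\cdot x}(o(h\cdot x),c').
\]
The distributions of the first and last terms do not depend on $h$. By the cocycle identity, the middle term has mean $O(|h|)$. By Markov's inequality, for each finite set $Y$ of chambers there is therefore a constant $C_Y$ such that
\begin{equation}\label{eq:tight}
\PP\big(d_x(c,hc')\leq C_Y(|h|+1)\big)\geq\tfrac12\qquad(c,c'\in Y,\ h\in H).
\end{equation}

\medskip\noindent\emph{Step 3: an orbit projects onto every wall.}
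We first show that the stabilizer $H_Q$ of a panel $Q$ is infinite. Each chamber lies in $|S|$ panels. So $|H_c|\leq|S|\,|H_Q|$ for $c\in Q$, and each $H$-orbit meets $Q$ in at most $|S|$ orbits of $H_Q$. If $H_Q$ were finite, then (T2) would force $Q$ to be finite.

Fix a chamber $c_0$. Let $P$ be an $s$-panel and let $c\in P$. Choose $t\in N(s)$, and let $Q$ be the $t$-panel of $c$. The orbits of $H_Q$ in $Q$ are infinite, so $\proj_Q(hc_0)\neq c$ for some $h\in H_Q$. This means that some minimal gallery from $c$ to $hc_0$ starts with type $t$. Since $s$ and $t$ do not commute, no such gallery starts with type $s$. Hence $\proj_P(hc_0)=c$. We conclude that $\proj_W(Hc_0)=P_W$ for every wall $W$.

\medskip\noindent\emph{Step 4: a graph of linear growth on each wall.}
Fix a finite generating set of $H$. Define a graph $\cG_W$ on $P_W$ by joining $\proj_W(hc_0)$ to $\proj_W(hgc_0)$ whenever these points differ, where $h\in H$ and $g$ is a generator. By Step~3, this graph is connected. The family $(\cG_W)$ is $H$-equivariant. The chambers $c_0$ and $gc_0$ have different projections to only finitely many walls, so $H$ has finitely many orbits on the pairs consisting of a wall $W$ and an edge of $\cG_W$. Consequently there are finitely many orbits of walls, and the stabilizer $H_W$ acts cocompactly on $\cG_W$. It also follows that there is $r$ with $\PP(d_x(e,e')\leq r)\geq\frac12$ for all edges $\{e,e'\}$. By \eqref{eq:count}, the graph $\cG_W$ has bounded degree.

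Let $Y$ be a finite set of chambers in one panel of $W$ that represents all the $H_W$-orbits in $P_W$. Choose a finite set $J\subset H_W$ such that $JY$ contains all the neighbours of $Y$ in $\cG_W$. By induction, every vertex at distance at most $r$ from $Y$ has the form $\proj_W(hc)$, where $c\in Y$ and $h$ is a product of at most $r$ elements of $J$. In particular $|h|=O(r)$. Since $\proj_W$ is $1$-Lipschitz for $d_x$, it follows from \eqref{eq:tight} and \eqref{eq:count} that there are $O(r)$ such vertices.

Thus $\cG_W$ is an infinite graph of linear growth with a cocompact automorphism group. Such a graph is quasi-isometric to $\ZZ$, for example by \cite{Tro85}. It therefore contains a bi-infinite geodesic at bounded distance from all its vertices. Ordering the vertices according to a nearest point on this geodesic, we obtain a bi-Lipschitz bijection $\zeta_W\colon\cG_W\to\ZZ$. We also see that the spheres of $\cG_W$ have bounded cardinality, say at most $M'$. As there are finitely many orbits of walls, all these constants can be chosen independently of $W$.

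\medskip\noindent\emph{Step 5: straightening.}
Let $\cY$ be the graph on the chambers in which two chambers are adjacent if they lie in a common panel, of a wall $W$ say, and are adjacent in $\cG_W$. This graph is $H$-invariant.

For $s\in S$, let $c*s$ be the successor of $c$ in its $s$-panel, for the order given by $\zeta_W$. The $s$-panels of a standard flat are parallel, so the operations $*s$ and $*t$ commute when $s$ and $t$ are adjacent. We obtain a right action of $G$ on the chambers. The orbit map $\chi\colon g\mapsto c_0*g$ sends each $s$-panel bijectively onto an $s$-panel. So it is surjective. It sends minimal galleries to minimal galleries, since minimality depends only on the sequence of types. So it is also injective.

The edges of the Cayley graph are sent by $\chi$ to the pairs that are consecutive for some $\zeta_W$. The maps $\zeta_W$ are uniformly bi-Lipschitz, so $\chi$ is a bi-Lipschitz equivalence from the Cayley graph to $\cY$. After conjugating the action of $H$ by $\chi$, conditions (T1) and (T2) hold.

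Finally, let $c$ and $c'$ lie in a panel $P$ of a wall $W$. A subgroup of index at most $|S|$ in $H_c$ stabilizes $P$. Its orbit through $c'$ lies in a sphere of $\cG_W$ centred at $c$. Hence $|H_c|\leq|S|M'|H_{c'}|$, which is (T3).
\end{proof}

Theorem~\ref{thmintro:structure} is contained in Theorem~\ref{thm:tame}.

\subsection{The threshold for rigidity}

We recall from \cite[Corollary~6.4]{HK18} that a finitely generated group quasi-isometric to $G$ acts properly and cocompactly on a CAT(0) cube complex. In particular, its finite subgroups have bounded order.

\begin{proof}[Proof of Theorem~\ref{thmintro:ME}]
(i) By Theorem~\ref{thm:tame}, the group $H$ has a tame action. Since $(\mathrm P_n)$ fails, Theorem~\ref{thm:obstruction} shows that there are finitely many orbits. So $H$ acts properly and cocompactly on the graph $\cY$, which is quasi-isometric to $G$.

(ii) The group given by Theorem~\ref{thm:Lp} has finite subgroups of unbounded order, so it is not quasi-isometric to $G$.
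\end{proof}

\begin{proof}[Proof of Corollary~\ref{corintro:low}]
For (i) it suffices to check $(\mathrm P_1)$. The graph $\Gamma$ is connected by \cite[Lemma~6.4]{CDM}, and it is not complete by (R2). Suppose that a non-empty clique $\sigma$ separates $\Gamma$, and let $s\in\sigma$. By (R1), the set $N(s)$ lies in a single component of $L-\sigma$. Any vertex $t$ of another component satisfies $t^\perp\subseteq\{s\}\cup s^\perp$, contradicting (R2).

For (ii), the hypothesis implies that $(\mathrm P_2)$ fails. If $\Gamma$ has no triangle, then $L=\Gamma$. This graph contains a cycle, because (R2) excludes vertices of degree at most one. The first assertion now follows from Theorem~\ref{thmintro:ME}(i). The second follows from Huang's theorem \cite[Theorem~1.2]{Hua18} that, under the stated conditions, every finitely generated group quasi-isometric to $G$ is commensurable with $G$ up to a finite kernel.
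\end{proof}

\begin{proof}[Proof of Corollary~\ref{corintro:envelopes}]
If $(\mathrm P_n)$ holds, apply Theorem~\ref{thmintro:lattices}. Suppose that it fails, and let $H$ be a lattice of type $F_n$ in a second countable envelope $\mathfrak G$ of $G$. By \cite[Theorem~10.1]{HH23}, if a countable group is measure equivalent to $G$ and its finite subgroups have bounded order, then all its lattice embeddings are cocompact. In particular $G$ has a relatively compact fundamental domain in $\mathfrak G$. So $\mathfrak G$ is a coupling that is $L^\infty$ from $H$ to $G$. By Theorem~\ref{thmintro:ME}(i), the group $H$ is quasi-isometric to $G$, and so its finite subgroups have bounded order. The same result of \cite{HH23} now shows that $H$ is cocompact.
\end{proof}

\begin{remark}
The group in Theorem~\ref{thmintro:ME}(ii) depends on $p$, and it is a lattice in an envelope of a group commensurable with $G$. We do not know whether a single group works for all finite $p$. Nor do we know whether $\cU$ itself contains a non-uniform lattice whose coupling with $G$ is $L^1$ in both directions.
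\end{remark}

\end{document}
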